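\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dm}{\,d\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[The sharp range of gradient regularity for mixed operators]{The sharp range of global gradient regularity for quasilinear operators of mixed local-nonlocal type}
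\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{35B65, 35J60, 35M12, 35R11}
\keywords{Boundary regularity, mixed local and nonlocal operators, measurable kernels, Liouville theorems}

\begin{abstract}
We study the Dirichlet problem in $C^{1,\alpha}$ domains for operators modeled on $-\Delta_p+(-\Delta_q)^s$. Solutions are known to be $C^{1,\theta}$ up to the boundary when $p>sq$. We prove that this holds for all $p,q>1$ and $s\in(0,1)$ if the coefficient of the kernel is, for instance, continuous or translation invariant. For measurable coefficients we find the exact range: the result holds for all such coefficients if and only if $p\ge sq$ or $\frac{p-n}{p-1}\ge\frac{sq-n}{q-1}$. In every other case we construct a solution with smooth data which is not Lipschitz.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Operators that add a local diffusion to a fractional one have been much studied in recent years, beginning with the linear model $-\Delta+(-\Delta)^s$; see \cite{BDVV} and its references. The basic nonlinear example is
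\begin{equation}\label{model}
-\Delta_p u+(-\Delta_q)^s u .
\end{equation}
For it, the H\"older continuity of solutions goes back to Garain \& Kinnunen \cite{GK} when $p=q$, and to Ding, Fang \& Zhang \cite{DFZ} for unbalanced growth.

For the gradient, De Filippis \& Mingione \cite{DM} proved interior H\"older continuity when $p>sq$. Under the same condition, Antonini \& Cozzi \cite{AC} proved it up to the boundary. Both papers allow measurable kernels. It was suggested in \cite{AC} that for $p<sq$ solutions should be no better than H\"older continuous at the boundary. More recently, Biswas \& Topp \cite{BT} obtained interior $C^{1,\theta}$ estimates for \eqref{model} when $p\le sq$ and the source is bounded. Their viscosity method also covers translation invariant kernels, but they leave open general local terms and unbounded sources. To our knowledge, no boundary gradient estimate is available for $p\le sq$. In this paper we determine exactly when the condition $p>sq$ can be dropped from the theorem of \cite{AC}.

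\smallskip

We work with the class of operators of \cite{AC}. Let $n\ge2$, $p,q\in(1,\infty)$, $s\in(0,1)$, let $\Omega\subset\R^n$ be open and bounded, and set
\[
Qu(x):=-\dive A(x,Du(x))+2\,\mathrm{P.V.}\!\int_{\R^n}\phi\big(u(x)-u(y)\big)\frac{B(x,y)}{|x-y|^{n+sq}}\,dy .
\]
The field $A:\Omega\times\R^n\to\R^n$ is continuous and of class $C^1$ in $z\neq0$. For some $\alpha\in(0,1)$, $\mu\in[0,1]$, $\Lambda\ge1$, and all $x,y\in\Omega$, $z\ne0$, $\zeta\in\R^n$, it satisfies
\begin{equation}\label{hA}
\begin{cases}
|A(x,z)|+|z||\partial_zA(x,z)|\le\Lambda(|z|^2+\mu^2)^{\frac{p-2}2}|z|,\\
|A(x,z)-A(y,z)|\le\Lambda(|z|^2+\mu^2)^{\frac{p-1}2}|x-y|^\alpha,\\
\langle\partial_zA(x,z)\zeta,\zeta\rangle\ge\Lambda^{-1}(|z|^2+\mu^2)^{\frac{p-2}2}|\zeta|^2 .
\end{cases}
\end{equation}
The coefficient $B$ is measurable, with
\begin{equation}\label{hB}
B(x,y)=B(y,x),\qquad\Lambda^{-1}\le B(x,y)\le\Lambda\qquad\text{for a.e. }x,y\in\R^n,
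\end{equation}
and $\phi$ is continuous, odd and non-decreasing, with
\begin{equation}\label{hphi}
\Lambda^{-1}|t|^q\le\phi(t)\,t\le\Lambda|t|^q\qquad\text{for all }t\in\R .
\end{equation}

We consider two alternative hypotheses. The first involves only the exponents:
\begin{equation}\label{range}
p\ge sq\qquad\text{or}\qquad\frac{p-n}{p-1}\ge\frac{sq-n}{q-1}.
\end{equation}
The second involves only the kernel:
\begin{equation}\label{ti}
\vartheta_B(r):=\sup_{x_0\in\Omega,\ |h|\le r}\fint_{B_r(x_0)}\fint_{B_r(x_0)}|B(x+h,y+h)-B(x,y)|\,dx\,dy\longrightarrow0\quad\text{as }r\to0 .
\end{equation}
Condition \eqref{ti} is an averaged form of the closeness to translation invariance used by Nowak \cite{N}. It holds if $B$ is continuous at the points $(x,x)$ with $x\in\overline\Omega$, if $B\in\mathrm{VMO}(\R^{2n})$, or if $B$ is a measurable function of $x-y$. Our main result reads as follows; the function spaces are recalled in Section~\ref{sec:not}.

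\begin{theorem}[Global $C^{1,\theta}$-regularity]\label{main}
Let $p,q\in(1,\infty)$ and $s\in(0,1)$. Let $\Omega\Subset\Omega'\subset\R^n$ be bounded open sets, with $\partial\Omega$ of class $C^{1,\alpha}$. Assume \eqref{hA}, \eqref{hB}, \eqref{hphi}, and at least one of \eqref{range} and \eqref{ti}. Let $f\in L^d(\Omega)$ with $d>n$, let $g\in\W^{s,q}(\Omega)\cap W^{1,\infty}(\Omega')\cap C^{1,\alpha}(\partial\Omega)$, and let $u$ be the weak solution of
\begin{equation}\label{dir}
Qu=f\quad\text{in }\Omega,\qquad u=g\quad\text{in }\R^n\setminus\Omega .
\end{equation}
Then $u\in C^{1,\theta}(\overline\Omega)$ and $\|u\|_{C^{1,\theta}(\overline\Omega)}\le C$. The constants $\theta\in(0,1)$ and $C$ depend only on $n,p,q,s,\Lambda,d,\alpha,\Omega,\Omega'$, on bounds for the norms of $f$ and $g$ in the spaces above and, if \eqref{range} fails, on the rate of convergence in \eqref{ti}.
\end{theorem}

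The case $p>sq$ is \cite[Theorem 1.1]{AC}, and we prove the remaining ones. In particular, the model operator \eqref{model} is covered for all $p,q,s$. Even in the interior the statement goes beyond \cite{BT}, since it allows general $A$ and $\phi$, kernels that depend on the position, and unbounded $f$.

Our second result shows that, for measurable kernels, \eqref{range} cannot be relaxed.

\begin{theorem}[Sharpness]\label{counter}
Suppose that \eqref{range} fails, and set $\beta_*:=\frac{sq-p}{q-p}\in(0,s)$. Let $A(x,z)=|z|^{p-2}z$, $\phi(t)=|t|^{q-2}t$ and $\Omega=B_1$. There exist a bounded, measurable, symmetric coefficient $B\ge1$ and a datum $g\in C^\infty(\R^n)\cap\W^{s,q}(\Omega)$ such that
\[
u(x)=x_1|x|^{\beta_*-1}
\]
is the weak solution of \eqref{dir} with $f=0$. In particular, $u$ is not locally Lipschitz in $\Omega$.
\end{theorem}

Thus the conclusion of Theorem~\ref{main} holds for every operator satisfying \eqref{hA}--\eqref{hphi} if and only if \eqref{range} holds. For $p\le n$ this means $p\ge sq$, while for $p\ge\frac{n-s}{1-s}$ every $q$ is allowed. The two fractions in \eqref{range} are the homogeneities of the fundamental solutions of $\Delta_p$ and $(-\Delta_q)^s$.

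\smallskip

We now describe the proof of Theorem~\ref{main} for $p\le sq$. If $u$ oscillates by $L$ on a ball of radius $r$, the nonlocal term has weight $(L/r^{\beta_*})^{q-p}$ relative to the local one. Which term leads therefore depends on the solution, as in double phase problems \cite{CM}. The exponent $\beta_*$ also occurs in the Pohozaev identity of \cite{MGS}. We bound $u$ in $C^\beta(\R^n)$ for some $\beta>\frac{sq-1}{q-1}$. The nonlocal term is then the divergence of a H\"older field plus a bounded function, and Lieberman's theorem \cite{L} applies.

The $C^\beta$ bound is proved by blow-up, in the manner of \cite{Se}. It reduces to two Liouville theorems for arbitrary convex combinations of the two operators. The first treats translation invariant kernels. Since $\phi$ need not be strictly increasing, the equation cannot be usefully linearized, and we count instead the unit cubes on which an increment of the solution is large. In the half-space we add a translation argument related to that of Savar\'e \cite{Sa}; for linear nonlocal operators such Liouville theorems are proved in \cite{RW}. The second treats measurable kernels, and rests on an estimate for the flux through a level set. At scale $R$ this flux is of order $R^\kappa$, where $\kappa\le0$ exactly when the second inequality in \eqref{range} holds.

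When $\kappa>0$, the same fluxes can be summed over small scales, and this is what makes the construction in Theorem~\ref{counter} possible. The profile $x_1|x|^{\beta_*-1}$ is that of Meyers' example, a linear nonlocal version of which is given in \cite{BDKL}.

\smallskip

Finally, it is asked in \cite{AC} whether, for $p<sq$, positive supersolutions must grow at least like the $s$-th power of the distance from the boundary. The answer is negative.

\begin{corollary}
Let $p,q\in(1,\infty)$, $s\in(0,1)$, and let $\Omega$ be a bounded open set of class $C^{1,\alpha}$ with outer normal $\nu$. Let $f\in L^d(\Omega)$, $d>n$, be non-negative and non-trivial. The weak solution of $-\Delta_pu+(-\Delta_q)^su=f$ in $\Omega$ that vanishes outside $\Omega$ is positive in $\Omega$, and
\[
\lim_{h\searrow0}\frac{u(x_0-h\nu(x_0))}{h}\in(0,+\infty)\qquad\text{for every }x_0\in\partial\Omega .
\]
\end{corollary}

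Indeed, the limit exists and is finite by Theorem~\ref{main}. The positivity of $u$ and of the limit follows from the weak and strong maximum principles and the Hopf lemma of \cite[Propositions 4.1, 6.1 and Theorem 1.2]{AC}, which hold for all $p,q,s$.

\smallskip

Section~\ref{sec:not} fixes the notation. Sections~\ref{sec:main} and~\ref{sec:counter} contain the proofs of Theorems~\ref{main} and~\ref{counter}. Two estimates of De Giorgi type are proved in the appendices.

\section{Notation and definitions}\label{sec:not}

\begin{itemize}
\item We write $\delta v(x,y):=v(x)-v(y)$ and $d\mathfrak m:=|x-y|^{-n-sq}\,dx\,dy$. We often use the product rule
\begin{equation}\label{prod}
\delta(\eta w)=\eta(y)\,\delta w+w(x)\,\delta\eta=\eta(x)\,\delta w+w(y)\,\delta\eta .
\end{equation}
The letters $C$ and $c$ denote positive constants that may change from line to line.

\item Let $\mathscr C_\Omega:=\R^{2n}\setminus(\R^n\setminus\Omega)^2$. The space $\W^{s,q}(\Omega)$ consists of the measurable $v:\R^n\to\R$ with $v\in L^q(\Omega)$ and $\delta v\in L^q(\mathscr C_\Omega,\mathfrak m)$. A weak solution of \eqref{dir} is a function $u\in\W^{s,q}(\Omega)$, equal to $g$ outside $\Omega$, such that $u-g\in W^{1,p}_0(\Omega)$ and
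\[
\int_\Omega A(x,Du)\cdot D\varphi\,dx+\iint_{\mathscr C_\Omega}\phi(\delta u)\,B\,\delta\varphi\dm=\int_\Omega f\varphi\,dx
\]
for all $\varphi\in W^{1,p}_0(\Omega)\cap\W^{s,q}(\Omega)$ vanishing outside $\Omega$.

\item Assumption \eqref{hA} implies the standard inequalities (see \cite[Lemma 2.1]{Dam})
\begin{equation}\label{mono}
\begin{aligned}
|A(x,z)-A(x,z')|&\le C(|z|+|z'|+\mu)^{p-2}|z-z'|,\\
(A(x,z)-A(x,z'))\cdot(z-z')&\ge c\,(|z|+|z'|+\mu)^{p-2}|z-z'|^2 .
\end{aligned}
\end{equation}

\item From now on $p\le sq$, so that $1<sq$ and $p<q$. We set
\[
\beta_*:=\frac{sq-p}{q-p},\qquad\beta_1:=s-\frac{1-s}{q-1}=\frac{sq-1}{q-1},\qquad\beta_2:=s-\frac{1-s}q,
\]
and note that $0\le\beta_*<\beta_1<\beta_2<s$. We also set
\begin{equation}\label{kappa}
\kappa:=n-p+\beta_*(p-1)=n-sq+\beta_*(q-1)=\frac{(p-1)(q-1)}{q-p}\Big(\frac{sq-n}{q-1}-\frac{p-n}{p-1}\Big).
\end{equation}
For $p<sq$, condition \eqref{range} is equivalent to $\kappa\le0$.

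\item Given weights $a,b\ge0$ with $a+b=1$, we define the energy
\[
E(v;U):=a\int_U|Dv|^p\,dx+b\iint_{U\times U}|\delta v|^q\dm .
\]
A term with zero weight is always omitted, along with any condition on it.

\item Let $\cO\subset\R^n$ be open, $\mu\ge0$ and $f\in L^d(\cO)$. Let $v$ have finite energy on bounded sets and satisfy $|v(x)|\le C(1+|x|)^s$. We call $v$ an \emph{$(a,b)$-solution} in $\cO$ with data $(\mu,f)$ if there are \emph{fluxes} $X:\cO\to\R^n$ and $\xi:\R^{2n}\to\R$, with $\xi(y,x)=-\xi(x,y)$, such that
\begin{gather*}
|X|\le\Lambda_1(|Dv|+\mu)^{p-1},\qquad X\cdot Dv\ge\Lambda_1^{-1}|Dv|^p-\Lambda_1\mu^p,\\
|\xi|\le\Lambda_1|\delta v|^{q-1},\qquad\xi\,\delta v\ge\Lambda_1^{-1}|\delta v|^q,
\end{gather*}
and
\begin{equation}\label{eq}
a\int_\cO X\cdot D\varphi\,dx+b\iint_{\R^{2n}}\xi\,\delta\varphi\dm=\int_\cO f\varphi\,dx
\end{equation}
for every bounded, compactly supported $\varphi$ of finite energy that vanishes outside $\cO$. Here $\Lambda_1=\Lambda_1(n,p,\Lambda)$ is a fixed large constant. If $v$ is an $(a,b)$-solution, so is $k\pm v$ for every $k\in\R$.
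\end{itemize}

We need the following form of the Caccioppoli inequality of \cite{DKP}, proved in Appendix~\ref{app:cacc}.

\begin{lemma}\label{cacc}
Let $v$ be an $(a,b)$-solution, $k\in\R$ and $R/2\le r<R$. Suppose that $w:=(v-k)_+$ vanishes in $B_R(z)\setminus\cO$ and that $w(x)\le N\max\{1,|x-z|/R\}^s$ in $\R^n$. Then, with $S:=B_R(z)\cap\{w>0\}$,
\[
E(w;B_r(z))\le C\Big(\frac R{R-r}\Big)^{n+q}\bigg(a\Big(\frac NR+\mu\Big)^p+b\,\frac{N^q}{R^{sq}}\bigg)|S|+CN\|f\|_{L^d}|S|^{1-\frac1d},
\]
where $C$ depends only on $n,p,q,s,\Lambda$.
\end{lemma}

\section{Proof of Theorem~\ref{main}}\label{sec:main}

\noindent
As explained above, we may assume $p\le sq$. We may also take $d<\infty$. The proof has five steps.

\subsection*{Step 1: Reductions and a first H\"older estimate}

By \cite[Lemma 3.1]{AC}, which is valid for all $p,q,s$, the norm $\|u\|_{L^\infty(\Omega)}$ is bounded in terms of the data. Multiply $u$ and $g$ by a cutoff function supported in $\Omega'$ and equal to $1$ near $\overline\Omega$. This changes $f$ by a function whose $L^\infty$ norm is bounded in terms of the data \cite[Section 3, Step 1]{AC}. Hence we may assume that $g$ has compact support and that
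\begin{equation}\label{M}
\|u\|_{L^\infty(\R^n)}+\Lip(g)+\|f\|_{L^d(\Omega)}\le M .
\end{equation}
In particular $u\in W^{1,p}(\R^n)\cap W^{s,q}(\R^n)$.

We fix $n,p,q,s,\Lambda,\alpha,d,\Omega,M$ and, if \eqref{range} fails, a majorant $\vartheta$ of $\vartheta_B$ with $\vartheta(0^+)=0$. A solution of any problem \eqref{dir} compatible with these choices is called \emph{admissible}. For such a solution we put
\[
\omega(r):=\sup_{x_0\in\R^n}\osc_{B_r(x_0)}u .
\]

Let $x_0\in\R^n$, $0<r\le1$, $L\ge r$ and $k\in\R$. By a change of variables, the function
\begin{equation}\label{resc}
v(x):=\frac{u(x_0+rx)-k}{L}
\end{equation}
is an $(a,b)$-solution in $\widetilde\cO:=(\Omega-x_0)/r$, with
\begin{equation}\label{weights}
\frac ba=L^{q-p}r^{p-sq}=\Big(\frac L{r^{\beta_*}}\Big)^{q-p}.
\end{equation}
Its fluxes are $X=\widetilde A(x,Dv)$ and $\xi=\widetilde\phi(\delta v)\widetilde B$, where
\[
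\widetilde A(x,z):=\Big(\frac rL\Big)^{p-1}A\Big(x_0+rx,\frac Lrz\Big),\quad\widetilde\phi(t):=\frac{\phi(Lt)}{L^{q-1}},\quad\widetilde B(x,y):=B(x_0+rx,x_0+ry).
\]
These coefficients satisfy \eqref{hA}--\eqref{hphi} with $\widetilde\mu:=\mu r/L$, and with an extra factor $r^\alpha$ in the second line of \eqref{hA}. The new source is $\widetilde f=a\,r^pL^{1-p}f(x_0+r\,\cdot)$. Since $d>n$,
\begin{equation}\label{small}
\widetilde\mu\le\frac rL,\qquad\|\widetilde f\|_{L^d}\le M\Big(\frac rL\Big)^{p-1},\qquad\Lip\big(v|_{\R^n\setminus\widetilde\cO}\big)\le M\frac rL .
\end{equation}

The next estimate is proved in Appendix~\ref{app:dg}. Its point is that it does not depend on the ratio \eqref{weights}.

\begin{lemma}\label{dg}
There are $\gamma\in(0,s)$ and $K,C\ge1$ such that the following holds for every admissible solution. If $0<R\le1$, $N\ge KR$, and $\omega(t)\le N(t/R)^s$ for all $t\ge R$, then $\omega(t)\le CN(t/R)^\gamma$ for all $t\le R$.
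\end{lemma}

Taking $R=1$ and $N=K+2M$, we see that admissible solutions are continuous and
\begin{equation}\label{gamma}
\omega(r)\le Cr^\gamma\qquad\text{for all }r>0 .
\end{equation}

\subsection*{Step 2: Blow-up}

Let $\beta\in[\beta_*,s)$ be positive. We call $v$ a \emph{profile of exponent $\beta$} if it has the following properties.
\begin{itemize}
\item[(P1)] $|\delta v|\le C|x-y|^\gamma$ for $|x-y|\le1$, and $|\delta v|\le|x-y|^\beta$ for $|x-y|\ge1$.
\item[(P2)] $v$ is an $(a,b)$-solution with data $(0,0)$ in $\cO=\R^n$ or in $\cO=\{x_n>0\}$, and $v=0$ outside $\cO$.
\item[(P3)] $X=A^\infty(Dv)$, where $A^\infty$ does not depend on $x$, vanishes at $0$, and satisfies \eqref{mono} with $\mu=0$.
\item[(P4)] $B^\infty\phi^\infty(\delta v-)\le\xi\le B^\infty\phi^\infty(\delta v+)$ a.e. Here $B^\infty$ satisfies \eqref{hB}, the function $\phi^\infty$ is odd, non-decreasing and satisfies \eqref{hphi}, and $\phi^\infty(t\pm)$ are its one-sided limits.
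\end{itemize}

\begin{proposition}\label{blow}
Let $\beta_j\in(0,s)$ converge to a positive $\beta\in[\beta_*,s)$. Let $u_j$ be admissible solutions whose moduli $\omega_j$ satisfy $\sup_{r>0}r^{-\beta_j}\omega_j(r)>j$. Then there is a non-constant profile of exponent $\beta$. Its weights satisfy, along a subsequence,
\[
\frac ba=\lim_{j\to\infty}\Big(\frac{\omega_j(r_j)}{r_j^{\beta_*}}\Big)^{q-p}\in[0,+\infty]\qquad\text{for some }r_j\to0 .
\]
If the kernels satisfy \eqref{ti} uniformly, then $B^\infty(x+h,y+h)=B^\infty(x,y)$ a.e., for every $h$.
\end{proposition}

\begin{proof}
We pass to subsequences without mention.

\emph{Compactness.} Pick $\rho_j$ with $\omega_j(\rho_j)>j\rho_j^{\beta_j}$. Let $r_j$ maximize the continuous function $r^{-\beta_j}\omega_j(r)$ on $[\rho_j,\infty)$, and set $L_j:=\omega_j(r_j)$. Since $jr_j^{\beta_j}\le L_j\le2M$, we have $r_j\to0$ and $L_j/r_j\to\infty$. By maximality and Lemma~\ref{dg},
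\begin{equation}\label{modj}
\omega_j(tr_j)\le L_jt^{\beta_j}\quad\text{for }t\ge1,\qquad\omega_j(tr_j)\le CL_jt^\gamma\quad\text{for }t\le1 .
\end{equation}
Choose a ball of radius $r_j$ on which $u_j$ oscillates by at least $L_j/2$. By \eqref{M}, for large $j$ it contains a point $x_j\in\Omega$. Let $v_j$ be the rescaling \eqref{resc} with $(x_0,r,L,k)=(x_j,r_j,L_j,u_j(x_j))$. We denote the corresponding objects by $\cO_j$, $a_j$, $b_j$, $E_j$, $X_j$, $\xi_j$, $A^j$, $\phi^j$, $B^j$.

By \eqref{modj}, $v_j$ converges locally uniformly to a function $v$ that satisfies (P1) and has $\osc_{B_2}v\ge1/2$. Also $(a_j,b_j)\to(a,b)$. As $\partial\Omega$ is $C^1$, the sets $\cO_j$ converge to $\cO$, which is $\R^n$ or a half-space. The three quantities in \eqref{small} tend to zero, so $v$ is constant outside $\cO$. At the end of the proof we subtract this constant and apply a rigid motion.

Lemma~\ref{cacc} and a covering argument give
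\begin{equation}\label{Ej}
\limsup_{j\to\infty}E_j(v_j;U)<\infty\qquad\text{for every }U\Subset\cO .
\end{equation}
If $\cO$ is a half-space and $R$ is large, let $k_j^+$ and $k_j^-$ be the supremum and the infimum of $v_j$ on $B_{2R}\setminus\cO_j$. Both tend to the value of $v$ outside $\cO$, and Lemma~\ref{cacc} bounds the energies of $(v_j-k_j^+)_+$ and $(k_j^--v_j)_+$ in $B_R$. By lower semicontinuity, in both cases $v$ has finite energy on bounded sets.

\emph{The nonlocal term.} We may assume that $\phi^j\to\phi^\infty$ pointwise, by Helly's theorem, and that $B^j\to B^\infty$ and $\xi_j\to\xi$ weakly$^*$ in $L^\infty_{\rm loc}(\R^{2n})$. Given $\eps>0$ and a compact set, monotonicity shows that on this set, for large $j$,
\[
\phi^\infty(\delta v-\eps)-\eps\le\phi^j(\delta v_j)\le\phi^\infty(\delta v+\eps)+\eps .
\]
Multiplying by $B^j$, and letting $j\to\infty$ and then $\eps\to0$, we get (P4). If \eqref{ti} holds uniformly and $|h|\le R$, the mean of $|B^j(x+h,y+h)-B^j(x,y)|$ over $B_R\times B_R$ is at most $\vartheta(Rr_j)$. Hence $B^\infty$ is translation invariant.

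Let $\varphi\in C^\infty_c(\cO)$. By H\"older's inequality and \eqref{Ej}, the region $|x-y|<\rho$ contributes at most $C\rho^{1-s}$ to $b_j\iint|\xi_j\,\delta\varphi|\dm$. By \eqref{modj}, the region $|x-y|>1/\rho$ contributes at most $C\rho^s$. Therefore $b_j\iint\xi_j\,\delta\varphi\dm\to b\iint\xi\,\delta\varphi\dm$.

\emph{The local term.} If $a=0$, then $a_jX_j\to0$ in $L^1_{\rm loc}(\cO)$ by \eqref{Ej}. Suppose that $a>0$. By \eqref{hA} and \eqref{mono}, $A^j$ converges locally uniformly to a field $A^\infty$ as in (P3). Let $0\le\eta\in C^\infty_c(\cO)$, and let $U\Subset\cO$ be a neighborhood of $\supp\eta$. Put $\psi:=v$ if $b>0$, and let $\psi$ be a mollification of $v$ if $b=0$. In both cases we can test the equation for $v_j$ with $\eta(v_j-\psi)$. By \eqref{prod}, \eqref{modj} and \eqref{Ej}, this gives
\[
a_j\int\eta\,X_j\cdot D(v_j-\psi)\,dx\le C\|v_j-\psi\|_{L^\infty(U)}-b_j\iint_{U\times U}\eta(x)\,\xi_j\,\delta(v_j-\psi)\dm ,
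\]
with $C$ independent of $j$ and $\psi$. Young's inequality yields $-\xi_j\,\delta(v_j-\psi)\le C|\delta\psi|^q$, which is integrable on $U\times U$. So the last term, with its sign, has non-positive upper limit. If $b=0$ this is because $b_j\to0$. If $b>0$ it follows from Fatou's lemma, since the integrand tends to zero pointwise. Letting $\psi\to v$ in the case $b=0$, we obtain
\[
\limsup_{j\to\infty}\int\eta\,X_j\cdot D(v_j-v)\,dx\le0 .
\]
Now $A^j(\cdot,Dv)\to A^\infty(Dv)$ in $L^{p'}(U)$ and $Dv_j\rightharpoonup Dv$ in $L^p(U)$. By \eqref{mono}, $Dv_j\to Dv$ locally in measure. Hence $X_j\to A^\infty(Dv)$ in $L^1_{\rm loc}(\cO)$.

Thus $v$ satisfies \eqref{eq} with $f=0$ for all $\varphi\in C_c^\infty(\cO)$. A general test function is approximated by translating it into $\cO$ and mollifying.
\end{proof}

Every profile of exponent $\beta$ satisfies
\begin{equation}\label{growth}
E(v;B_R(z))\le CR^{n+(\beta-s)q}\qquad\text{for all }z\in\R^n,\ R\ge1 .
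\end{equation}
To see this, apply Lemma~\ref{cacc} in $B_{2R}(z)$ to $\pm(v-k)$ with $N=CR^\beta$. Take $k=v(z)$ if $B_{2R}(z)\subset\cO$, and $k=0$ otherwise. Then note that $\beta\ge\beta_*$ means $(\beta-1)p\le(\beta-s)q$.

\subsection*{Step 3: A Liouville theorem for translation invariant kernels}

\begin{proposition}\label{liou1}
Let $v$ be a profile of exponent $\beta<\beta_2$. If $b=0$, or if $B^\infty$ is translation invariant, then $v$ is constant.
\end{proposition}

\begin{proof}
For $h\in\R^n$ we write $v^h:=v(\cdot+h)$, $X^h:=X(\cdot+h)$, $\xi^h:=\xi(\cdot+h,\cdot+h)$, and $w:=v^h-v$. Constants may depend on $h$ and $v$, but not on $R$. Let $0\le\eta\le1$ be a cutoff function equal to $1$ in $B_R$ and supported in $B_{2R}$, with $|D\eta|\le2/R$.

\smallskip
\emph{Part 1: $v$ is invariant under the translations that preserve $\cO$.} Let $h\neq0$ with $\cO+h=\cO$. Then $w$ is bounded and vanishes outside $\cO$. Moreover $v^h$ satisfies (P2)--(P4) with the same coefficients as $v$. For $k>0$ define
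\[
G_k(U):=a\int_U(X^h-X)\cdot D(w-k)_+\,dx+b\iint_{U\times U}(\xi^h-\xi)\,\delta(w-k)_+\dm .
\]
Both integrands are non-negative by (P3) and (P4). Let $\cN(k,R)$ be the number of unit lattice cubes that meet $B_R\cap\{w>k\}$.

We test the difference of the equations for $v^h$ and $v$ with $\eta(w-k)_+$. By symmetry it is enough to consider pairs with $\eta(x)\ge\eta(y)$, for which we use the first form of \eqref{prod}. We find
\[
G_k(B_R)\le C\int_{B_{2R}\cap\{w>k\}}\bigg(a\frac{|X|+|X^h|}R+b\int_{\R^n}\frac{|\xi|+|\xi^h|}{|x-y|^{n+sq}}\min\Big\{1,\frac{2|x-y|}R\Big\}\,dy\bigg)dx .
\]
The integral of the bracket over any unit cube is at most $CR^{-s}$. For the local term and for $|x-y|<1$, this follows from H\"older's inequality and \eqref{growth} at unit scale. For $|x-y|\ge1$, it follows from (P1), the inequality $\min\{1,t\}\le t^s$, and $\beta(q-1)+s<sq$. Hence
\begin{equation}\label{loss}
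G_k(B_R)\le CR^{-s}\cN(k,2R)\qquad\text{for }R\ge1 .
\end{equation}

We claim that, given $0<k<k'$, there are $c,\ell>0$ such that
\begin{equation}\label{gain}
G_k(B_\ell(z))\ge c\qquad\text{whenever }w(z)>k' .
\end{equation}
If not, there are points $z_i$ with $w(z_i)>k'$ and $G_k(B_i(z_i))\to0$. Along a subsequence, $v(z_i+\cdot)-v(z_i)$ converges locally uniformly to a function $V$ with sublinear growth. The function $W:=V^h-V$ satisfies $W(0)>k$.

Suppose that $b=0$. By \eqref{mono} and \eqref{growth}, $D(w-k)_+(z_i+\cdot)\to0$ in $L^1_{\rm loc}(\R^n)$. So $(W-k)_+$ is constant, and $W\equiv W(0)$. Then $V(jh)=jW(0)$ for all integers $j$, against sublinear growth.

Suppose that $b>0$. By \eqref{hphi}, $\phi^\infty$ is not constant on $(0,k)$. So there is $\tau\in(0,k)$ such that $\phi^\infty(\tau')<\phi^\infty(\tau'')$ whenever $\tau'<\tau<\tau''$. We assert that
\begin{equation}\label{cross}
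W(x)>k\quad\text{and}\quad V(y)-V(x)>\tau\qquad\Longrightarrow\qquad V^h(y)-V^h(x)\ge\tau .
\end{equation}
Suppose that \eqref{cross} fails at $(x,y)$. Then $W(y)<W(x)$, so $\delta(W-k)_+(x,y)>0$. By uniform convergence, there is a fixed neighborhood of $(x,y)$ on whose translate by $(z_i,z_i)$ we have, for large $i$,
\[
\delta(w-k)_+\ge c,\qquad\delta v<-\tau'',\qquad\delta v^h>-\tau',
\]
with fixed $\tau'<\tau<\tau''$. There $\xi^h-\xi\ge\Lambda^{-1}(\phi^\infty(\tau'')-\phi^\infty(\tau'))>0$ by (P4). This contradicts $G_k(B_i(z_i))\to0$, and proves \eqref{cross}.

Now let $W(x)>k$. Along the segment from $x$ to $x+h$, the function $V-V(x)$ goes from $0$ to $W(x)>\tau$. Let $y$ be the last point of the segment at which it equals $\tau$. Applying \eqref{cross} to the later points and letting them tend to $y$, we get $V^h(y)-V^h(x)\ge\tau$. Thus
\[
|y-x|\le|h|,\qquad V(y)=V(x)+\tau,\qquad W(y)\ge W(x)>k .
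\]
Starting from $x=0$ and iterating, we find points $y_j$ with $|y_j|\le j|h|$ and $V(y_j)=j\tau$. This again contradicts sublinear growth, and \eqref{gain} is proved.

In each cube counted by $\cN(k',R)$ choose a point $z\in B_R$ with $w(z)>k'$. The balls $B_\ell(z)$ have bounded overlap, so \eqref{gain} and \eqref{loss} give
\[
\cN(k',R)\le CG_k(B_{2R})\le CR^{-s}\cN(k,4R)\qquad\text{for large }R .
\]
Fix an integer $J>n/s$ and levels $0<k_0<\dots<k_J$. Iterating, and using $\cN(k_0,R)\le CR^n$, we obtain $\cN(k_J,R)\le CR^{n-Js}\to0$ as $R\to\infty$. Hence $w\le k_J$ everywhere. As $k_J>0$ is arbitrary, $w\le0$. Replacing $h$ by $-h$ gives $w\equiv0$.

\smallskip
\emph{Part 2: the half-space.} If $\cO=\R^n$, we are done. Otherwise $v$ depends only on $x_n$, and we write $v'$ for its derivative. Take $h=-te_n$ with $t>0$. Then $w=v^h-v$ again vanishes outside $\cO$. Let $\Psi$ and $\Phi$ be the primitives, vanishing at $0$, of $\sigma\mapsto A^\infty(\sigma e_n)\cdot e_n$ and of $\phi^\infty$. Both are convex, and $\Psi$ is strictly convex. So
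\[
\cR_L:=\Psi((v^h)')-\Psi(v')-X\cdot Dw\ge0,\qquad\cR_N:=B^\infty\big(\Phi(\delta v^h)-\Phi(\delta v)\big)-\xi\,\delta w\ge0 .
\]
Put $\check\eta(x,y):=\min\{\eta(x),\eta(y)\}$. Testing the equation for $v$ with $\eta w$ and using \eqref{prod} as before, we get
\begin{equation}\label{breg}
\begin{aligned}
a\int\eta\,\cR_L\,dx+b\iint\check\eta\,\cR_N\dm
&\le a\int\eta\big(\Psi((v^h)')-\Psi(v')\big)dx+b\iint\check\eta\,B^\infty\big(\Phi(\delta v^h)-\Phi(\delta v)\big)\dm\\
&\quad+a\int|w||X||D\eta|\,dx+2b\iint_{B_{2R}\times\R^n}|\xi|\,|w(x)|\,|\delta\eta|\dm .
\end{aligned}
\end{equation}

Let $R$ be large. In the first two terms on the right we move the translation onto the cutoff, which is possible because $B^\infty$ is translation invariant when $b>0$. These terms are then at most $CR^{-1}E(v;B_{3R})$. For the other two we use
\[
a\int_{B_{2R}}|w|^p\,dx+b\int_{B_{2R}}|w|^q\,dx\le CE(v;B_{3R}).
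\]
Here the bound for the second integral follows by averaging $|w(x)|\le|v(x+h)-v(y)|+|v(y)-v(x)|$, raised to the power $q$, over $y\in B_{|h|}(x)$. By (P1) and \eqref{growth}, we also have $b\iint_{B_{2R}\times\R^n}|\delta v|^q\dm\le CR^{n+(\beta-s)q}$. Finally, $\int|\delta\eta|^q|x-y|^{-n-sq}dy\le CR^{-sq}$. By H\"older's inequality, the right-hand side of \eqref{breg} is at most $CR^{n-s+(\beta-s)q}$. Since $\beta<\beta_2$, this is $o(R^{n-1})$.

On the other hand, let $0<x_n<t$ and $y_n<0$. Then $v^h(x)=v^h(y)=v(y)=0$, so that
\[
\cR_L(x)=\Psi'(v')v'-\Psi(v'),\qquad\cR_N(x,y)\ge\Lambda^{-1}\int_0^{|v(x)|}\big(\phi^\infty(|v(x)|-)-\phi^\infty(\sigma)\big)\,d\sigma .
\]
These expressions depend only on $x_n$. The first is positive where $v'\ne0$, and the second where $v\neq0$. Hence the left-hand side of \eqref{breg} is at least $cR^{n-1}$, unless $v=0$ on $\{0<x_n<t\}$. As $t$ is arbitrary, $v\equiv0$.
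\end{proof}

\subsection*{Step 4: A Liouville theorem for measurable kernels}

\begin{proposition}\label{liou2}
Let $p<sq$ and $\kappa\le0$. Every profile of exponent $\beta=\beta_*$ with $b>0$ is constant.
\end{proposition}

\begin{proof}
Suppose that $v$ is not constant. If $\cO=\R^n$, we subtract a constant so that $v$ changes sign. If $\cO$ is a half-space, we may assume that $v$ is positive somewhere. For $R\ge1$ set
\[
\cF_\pm(U):=\iint_{U\times U}\chi_{\{\pm v(x)>0\ge\pm v(y)\}}|\delta v|^{q-1}\dm,\qquad N_\pm(R):=\sup_{x\in\R^n}\frac{v_\pm(x)}{R^\beta\max\{1,|x|/R\}^s}.
\]
The functions $N_\pm$ are bounded by (P1). We have $\cF_+(\R^n)>0$, and also $\cF_-(\R^n)>0$ if $\cO=\R^n$. We claim that
\begin{equation}\label{flux}
\cF_\pm(B_{R/8})\le CR^\kappa N_\pm(R)^{p-1}.
\end{equation}

It suffices to treat the upper sign. Since $n+(\beta-1)p=n+(\beta-s)q=\kappa+\beta$ and $N_+$ is bounded, Lemma~\ref{cacc} gives
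\begin{equation}\label{Eplus}
E(v_+;B_{R/2})\le CR^{\kappa+\beta}N_+(R)^p .
\end{equation}
Let $0\le\eta\le1$ equal $1$ in $B_{R/8}$ and be supported in $B_{R/4}$, with $|D\eta|\le C/R$. We test the equation with $\eta T$, where $T:=\min\{v_+/t,1\}$ and $t>0$. Note that $X\cdot DT\ge0$. By symmetry we only consider pairs with $v(x)>v(y)$, for which $\xi\ge0$ and $\delta(\eta T)=\eta(x)\,\delta T+T(y)\,\delta\eta$. The last summand vanishes unless $v(y)>0$, and in that case $\delta v=\delta v_+$. Therefore
\[
b\iint_{\{v(x)>v(y)\}}\eta(x)\,\xi\,\delta T\dm\le Ca\int|Dv_+|^{p-1}|D\eta|\,dx+Cb\iint|\delta v_+|^{q-1}|\delta\eta|\dm .
\]
By Fatou's lemma, the lower limit of the left-hand side as $t\to0$ is at least $c\,\cF_+(B_{R/8})$. On the right we use H\"older's inequality and \eqref{Eplus} for the local term and for the pairs in $B_{R/2}\times B_{R/2}$. For the other pairs we use the definition of $N_+=N_+(R)$. This gives the bound
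\[
C\big(R^{\kappa+\beta}N_+^p\big)^{1-\frac1p}R^{\frac np-1}+C\big(R^{\kappa+\beta}N_+^p\big)^{1-\frac1q}R^{\frac nq-s}+CR^{n-sq}(R^\beta N_+)^{q-1}.
\]
Each power of $R$ equals $\kappa$, and each power of $N_+$ is at least $p-1$. So \eqref{flux} holds.

If $\kappa<0$, letting $R\to\infty$ in \eqref{flux} gives a contradiction. Let $\kappa=0$. Then \eqref{flux} shows that $\cF_+(\R^n)$ is finite and that $N_+(R)\ge c$ for large $R$. If $\cO=\R^n$, also $N_-(R)\ge c$. By (P1), along some sequence $R_i\to\infty$ the functions $R_i^{-\beta}v(R_i\,\cdot)$ converge locally uniformly to a continuous function $V$. Since $\beta<s$, the lower bounds on $N_\pm$ imply that $V_+\not\equiv0$, and that $V_-\not\equiv0$ if $\cO=\R^n$.

Hence there are closed balls $U_1,U_2$, not containing the origin, such that $v\ge cR_i^\beta$ in $R_iU_1$ and $v\le0$ in $R_iU_2$ for large $i$. In the half-space case we take $U_2$ outside $\cO$. Each set $R_iU_1\times R_iU_2$ contributes at least $cR_i^\kappa=c$ to $\cF_+(\R^n)$. Infinitely many of these sets are pairwise disjoint, which contradicts the finiteness of $\cF_+(\R^n)$.
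\end{proof}

\subsection*{Step 5: Conclusion}

Fix $\beta\in(\beta_1,\beta_2)$. We first show that all admissible solutions satisfy
\begin{equation}\label{beta}
\omega(r)\le Cr^\beta\qquad\text{for all }r>0 .
\end{equation}

If \eqref{range} fails, then \eqref{ti} holds uniformly. Were \eqref{beta} false, Proposition~\ref{blow} with $\beta_j=\beta$ would give a non-constant profile with translation invariant kernel. This is excluded by Proposition~\ref{liou1}.

Assume now \eqref{range}. We claim that there are $\beta'>\beta_*$ and $C$ such that $\omega(r)\le Cr^{\beta'}$ for all admissible solutions. For $p=sq$ we have $\beta_*=0$, and this is \eqref{gamma}. For $p<sq$ we have $\kappa\le0$. If the claim were false, Proposition~\ref{blow} with $\beta_j\searrow\beta_*$ would give a non-constant profile of exponent $\beta_*$. This is excluded by Proposition~\ref{liou1} if $b=0$, and by Proposition~\ref{liou2} if $b>0$.

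Suppose again that \eqref{beta} is false, and apply Proposition~\ref{blow} with $\beta_j=\beta$. By the claim, $\omega_j(r_j)/r_j^{\beta_*}\to0$. So the resulting profile has $b=0$, against Proposition~\ref{liou1}. Thus \eqref{beta} holds in all cases.

\smallskip

It remains to pass from \eqref{beta} to the gradient estimate. Set
\[
\sigma:=\min\Big\{1-\frac nd,\ 1-sq+\beta(q-1)\Big\},
\]
which lies in $(0,1)$ because $\beta>\beta_1$. For $\varphi\in C_c^\infty(\R^n)$ define
\[
\langle T,\varphi\rangle:=\int_\Omega f\varphi\,dx-\iint_{\R^{2n}}\phi(\delta u)\,B\,\delta\varphi\dm .
\]
By \eqref{M} and \eqref{beta}, $|\phi(\delta u)|\le C\min\{|x-y|^{\beta(q-1)},1\}$. Together with the embedding $W^{1-\sigma,1}(\R^n)\subset L^{d'}(\R^n)$, this gives
\[
|\langle T,\varphi\rangle|\le C\Big(\|\varphi\|_{L^{d'}}+\|\varphi\|_{L^1}+\iint_{\{|x-y|<1\}}\frac{|\delta\varphi|}{|x-y|^{n+1-\sigma}}\,dx\,dy\Big)\le C\|\varphi\|_{W^{1-\sigma,1}(\R^n)} .
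\]
The dual of $W^{1-\sigma,1}=B^{1-\sigma}_{1,1}$ is the Besov space $B^{\sigma-1}_{\infty,\infty}$. The operator $1-\Delta$ is an isomorphism from $C^{1,\sigma}(\R^n)=B^{1+\sigma}_{\infty,\infty}$ onto this space; see \cite[\S\S2.3.8, 2.5.7, 2.11.2]{T}. Hence $T=\psi-\Delta\psi$ with $\|\psi\|_{C^{1,\sigma}(\R^n)}\le C$. So $u$ is a bounded weak solution of the local problem
\[
-\dive\big(A(x,Du)-D\psi(x)\big)=\psi\quad\text{in }\Omega,\qquad u=g\quad\text{on }\partial\Omega .
\]
This way of absorbing a singular right-hand side into the vector field is used, for example, in \cite{H}.

We now invoke the following result of Lieberman \cite[Theorem 1]{L}; see also \cite[Corollary 1.4]{A}. Let $\mathcal A(x,z)$ satisfy the upper and lower bounds on the $z$-derivative in \eqref{hA}, and let
\[
|\mathcal A(x,0)|\le C,\qquad|\mathcal A(x,z)-\mathcal A(y,z)|\le C(1+|z|)^{p-1}|x-y|^{\alpha'}
\]
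for some $\alpha'\in(0,1)$. Let $\partial\Omega$ and the boundary datum be of class $C^{1,\alpha'}$. Then every bounded weak solution of the Dirichlet problem for $-\dive\mathcal A(x,Du)=\psi\in L^\infty(\Omega)$ is in $C^{1,\theta}(\overline\Omega)$. The exponent and the norm are controlled by these data and by $\|u\|_{L^\infty}$.\footnote{The cited statements assume differentiability in $z$ also for $x\in\partial\Omega$. This is harmless: apply them to $\mathcal A(x+\eps Y(x),z)$, with $Y$ a smooth inward pointing field, and let $\eps\to0$, using the uniqueness of the solution of the local problem.}

The field $\mathcal A(x,z):=A(x,z)-D\psi(x)$ meets these requirements with $\alpha'=\min\{\alpha,\sigma\}$. This proves Theorem~\ref{main}. \qed

\section{Proof of Theorem~\ref{counter}}\label{sec:counter}

\noindent
Here $p<sq$ and $\kappa>0$. We write $\beta:=\beta_*$ and $u(x):=x_1|x|^{\beta-1}$. We start from the coefficient $B\equiv1$ and cancel the resulting error by adding a flux that runs from higher to lower values of $u$.

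\subsection*{Step 1: The error for the constant coefficient}

The function $u$ is smooth away from the origin, and $\beta|x|^{\beta-1}\le|Du|\le|x|^{\beta-1}$. By homogeneity and $\beta<s$, we also have $\int_{\R^n}|\delta u|^q|x-y|^{-n-sq}dy\le C|x|^{(\beta-s)q}$. Since
\[
n+(\beta-1)p=n+(\beta-s)q=\kappa+\beta>0,
\]
it follows that $u\in W^{1,p}(B_R)\cap\W^{s,q}(B_R)$ for every $R$.

For $x\ne0$ set
\[
F(x):=-\Delta_pu(x)+2\,\mathrm{P.V.}\!\int_{\R^n}\frac{\phi(u(x)-u(y))}{|x-y|^{n+sq}}\,dy .
\]
Let us check that this is well defined, as in \cite{KKL}. For $|x|=1$ and $|z|\le1/2$,
\[
\big|\phi(u(x)-u(x+z))+\phi(Du(x)\cdot z)\big|\le C\begin{cases}|z|^q&\text{if }q\ge2,\\|Du(x)\cdot z|^{q-2}|z|^2&\text{if }q<2 .\end{cases}
\]
The right-hand side is integrable against $|z|^{-n-sq}$ on $B_{1/2}$, uniformly in $x$, because $|Du(x)|\ge\beta$ and $q>1$. The function $\phi(Du(x)\cdot z)$ is odd in $z$. So the principal value exists, and the truncated integrals are locally uniformly bounded for $x\neq0$. By \eqref{kappa}, both terms of $F$ are homogeneous of degree $\kappa-n$. In particular $|F(x)|\le C|x|^{\kappa-n}$.

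\subsection*{Step 2: Definition of the coefficient}

Let $S:=B_2\setminus B_1$, so that $|u|<2$ in $S$. Let $P$ be a ball centered at $4^{1/\beta}e_1$, so small that $u>3$ in $P$ and $\inf_{2P}u>\sup_Pu$. For $j\in\mathbb Z$ define
\[
F_j^\pm:=F_\pm\,\chi_{2^jS},\qquad\pi_j^\pm:=\frac{\chi_{\pm2^jP}}{|2^jP|},\qquad m_j^\pm:=\int F_j^\pm\,dx,\qquad\tau_j^\pm:=\sum_{i\le j}m_i^\pm .
\]
We have $m_j^\pm=2^{j\kappa}m_0^\pm$. Since $\kappa>0$, the series converges and $\tau_j^\pm\le C2^{j\kappa}$. Set
\[
J(x,y):=\sum_{j\in\mathbb Z}\Big(\pi_j^+(x)F_j^+(y)+\tau_j^+\pi_{j+1}^+(x)\pi_j^+(y)+F_j^-(x)\pi_j^-(y)+\tau_j^-\pi_j^-(x)\pi_{j+1}^-(y)\Big)\ge0 .
\]
Using $\tau_j^\pm-\tau_{j-1}^\pm=m_j^\pm$, we compute for a.e.\ $x$
\begin{equation}\label{divJ}
\begin{aligned}
\int_{\R^n}\big(J(x,y)-J(y,x)\big)\,dy&=-F_++\sum_j(m_j^++\tau_{j-1}^+-\tau_j^+)\pi_j^+\\
&\quad+F_-+\sum_j(\tau_j^--\tau_{j-1}^--m_j^-)\pi_j^-=-F(x).
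\end{aligned}
\end{equation}

The $j$-th summand of $J$ is at most $C2^{j(\kappa-2n)}$. Where it is not zero, $|x|$ and $|y|$ are comparable to $2^j$ and $u(x)-u(y)\ge c\,2^{j\beta}$. At such points, by \eqref{kappa},
\[
\frac{|\delta u|^{q-1}}{|x-y|^{n+sq}}\ge c\,2^{j(\beta(q-1)-n-sq)}=c\,2^{j(\kappa-2n)} .
\]
At each point only a bounded number of summands are non-zero. Therefore
\[
B(x,y):=1+\frac{J(x,y)+J(y,x)}{2\,|u(x)-u(y)|^{q-1}}\,|x-y|^{n+sq},
\]
with $B:=1$ where $u(x)=u(y)$, is measurable, symmetric, bounded, and at least $1$. As $J$ vanishes unless $u(x)>u(y)$,
\[
2\,\phi(\delta u)\,\frac{B(x,y)-1}{|x-y|^{n+sq}}=J(x,y)-J(y,x).
\]
By \eqref{divJ}, $Qu=F-F=0$ a.e.\ in $\R^n\setminus\{0\}$.

\subsection*{Step 3: Conclusion}

Let
\[
\mathcal E(\varphi):=\int|Du|^{p-2}Du\cdot D\varphi\,dx+\iint\phi(\delta u)\,B\,\delta\varphi\dm .
\]
If $\varphi\in C_c^\infty(\R^n\setminus\{0\})$, we multiply the truncated integrals by $\varphi$, symmetrize, and pass to the limit by Step 1. This gives $\mathcal E(\varphi)=0$.

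Now let $\varphi\in C_c^\infty(\R^n)$, and let $\eta\in C_c^\infty(B_2)$ equal $1$ in $B_1$. Then $\mathcal E(\varphi)=\mathcal E(\eta(\cdot/\eps)\varphi)$ for every $\eps>0$. By scaling and the boundedness of $B$,
\[
|\mathcal E(\eta(\cdot/\eps)\varphi)|\le C\eps^\kappa\|\eta\,\varphi(\eps\,\cdot)\|_{C^1}\longrightarrow0\qquad\text{as }\eps\to0 .
\]
So $\mathcal E(\varphi)=0$. By dilation and mollification, $C_c^\infty(B_1)$ is dense in the space of test functions for $B_1$. Hence $u$ solves \eqref{dir} with $f=0$ and $g:=(1-\eta(4\,\cdot))\,u$, which belongs to $C^\infty(\R^n)\cap\W^{s,q}(B_1)$. \qed

\appendix

\section{Proof of Lemma~\ref{cacc}}\label{app:cacc}

\noindent
Let $z=0$. Take $0\le\eta\le1$ equal to $1$ in $B_r$ and supported in $B_{(R+r)/2}$, with $|D\eta|\le4/(R-r)$. We test \eqref{eq} with $\eta^qw$. The right-hand side is at most $N\|f\|_{L^d}|S|^{1-1/d}$. Since $p<q$, Young's inequality gives
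\[
X\cdot D(\eta^qw)\ge c\,\eta^q|Dw|^p-C\big(\mu^p+N^p|D\eta|^p\big)\chi_S .
\]

Let $x,y\in B_R$ with $v(x)\ge v(y)$, so that $\xi\ge c\,(\delta w)^{q-1}$. If $\eta(x)\ge\eta(y)$ or $w(y)=0$, then $\delta(\eta^qw)\ge\eta(x)^q\delta w$. Otherwise $\delta w=\delta v$ and $\delta(\eta^qw)\ge\eta(y)^q\delta w-q\,\eta(y)^{q-1}w(x)|\delta\eta|$. By Young's inequality and symmetry, for all $x,y\in B_R$,
\[
\xi\,\delta(\eta^qw)\ge c\min\{\eta(x),\eta(y)\}^q|\delta w|^q-CN^q\big(\chi_S(x)+\chi_S(y)\big)|\delta\eta|^q .
\]
Moreover, $\int_{B_R}|\delta\eta|^q|x-y|^{-n-sq}dy\le C(R-r)^{-q}R^{q-sq}$.

Finally, let $x\in\supp\eta$ and $y\notin B_R$. Then $|x-y|\ge\frac{R-r}{2R}|y|$ and
\[
\xi\,\delta(\eta^qw)\ge-Cw(x)w(y)^{q-1}\ge-CN^q\chi_S(x)(|y|/R)^{s(q-1)} .
\]
These pairs contribute at least $-C\big(\frac R{R-r}\big)^{n+sq}N^qR^{-sq}|S|$. Adding the estimates proves the lemma. \qed

\section{Proof of Lemma~\ref{dg}}\label{app:dg}

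\noindent
We follow De Giorgi's method; compare \cite{C,DFZ}. To treat all weights at once we use the seminorm
\[
[w]_r^q:=\iint_{B_r\times B_r}\frac{|\delta w|^q}{|x-y|^{n+1}}\,dx\,dy .
\]
Since $1<p\le sq$, for $r\le1$ and $0\le w\le1$ in $B_r$ we have
\begin{equation}\label{both}
[w]_r^q\le C\min\Big\{\int_{B_r}|Dw|^p\,dx,\ \iint_{B_r\times B_r}|\delta w|^q\dm\Big\}.
\end{equation}
We first find $\eps\in(0,1/8)$ and $K\ge1$ such that, for $r\le1$ and $L\ge Kr$,
\begin{equation}\label{step}
\omega(r)\le L\ \text{ and }\ \omega(tr)\le L(1+\eps t^s)\text{ for all }t\ge1\qquad\Longrightarrow\qquad\omega(r/4)\le(1-\eps)L .
\end{equation}

Fix $x_0$, and let $v$ be as in \eqref{resc} with $k=\inf_{B_r(x_0)}u$. We may assume that $\osc_{B_1}v\ge1-\eps$. Then both $v$ and $1-v$ take values in $[0,1]$ on $B_1$, and are at most $1+2\eps\max\{1,|x|\}^s$ in $\R^n$. We take $K$ so large, in terms of $\eps$ and $M$, that the three quantities in \eqref{small} are at most $\eps$, $\eps^{q-1}$ and $\eps$, respectively.

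Put $\rho:=1/2$ if $B_{1/2}\subset\widetilde\cO$, and $\rho:=1$ otherwise. In the second case $|B_{3/4}\setminus\widetilde\cO|\ge c$ by the regularity of $\partial\Omega$, and $v$ oscillates by at most $2\eps$ on $B_1\setminus\widetilde\cO$. So in both cases, after replacing $v$ by $1-v$ if necessary,
\begin{equation}\label{dens}
v\le\tfrac34\ \text{ in }B_\rho\setminus\widetilde\cO,\qquad\big|B_{3\rho/4}\cap\{v\le\tfrac34\}\big|\ge c_0,
\end{equation}
with $c_0=c_0(n,\Omega)>0$.

For $\eps\le\lambda\le1/4$ let $w_\lambda:=(v-1+\lambda)_+/\lambda$. We apply Lemma~\ref{cacc} to $\lambda w_\lambda$ with $N=3\lambda$, and divide by $a\lambda^p+b\lambda^q\ge\lambda^q$. By \eqref{both}, for $\rho/2\le r'<r''\le\rho$,
\begin{equation}\label{dgc}
[w_\lambda]_{r'}^q\le\frac C{(r''-r')^{n+q}}\,\big|B_{r''}\cap\{v>1-\lambda\}\big|^{1-\frac1d},
\end{equation}
with $C$ independent of $a$, $b$, $\lambda$ and $\eps$.

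Let $2\eps\le\lambda\le1/4$. Set $\lambda_i:=(1+2^{-i})\lambda/2$, $\rho_i:=(2+2^{-i})\rho/4$ and $Y_i:=|B_{\rho_i}\cap\{v>1-\lambda_i\}|$. On $\{v>1-\lambda_{i+1}\}$ we have $w_{\lambda_i}\ge2^{-i-2}$. The embedding $W^{1/q,q}\subset L^{nq/(n-1)}$ and \eqref{dgc} yield
\[
Y_{i+1}^{1-\frac1n}\le C\,2^{i(n+2q)}\,Y_i^{1-\frac1d}.
\]
Since $d>n$, there is $\tau>0$, independent of $\lambda$ and $\eps$, such that $Y_0\le\tau$ forces $Y_i\to0$. That is,
\begin{equation}\label{dg1}
\big|B_{3\rho/4}\cap\{v>1-\lambda\}\big|\le\tau\qquad\Longrightarrow\qquad v\le1-\lambda/2\ \text{ in }B_{\rho/2}.
\end{equation}

Now let $i\ge2$ with $2^{-i}\ge\eps$, and put $z_i:=\min\{2w_{2^{-i}},1\}$. By \eqref{dgc}, $[z_i]_{3\rho/4}\le C$. By \eqref{dens}, $z_i$ vanishes on a subset of $B_{3\rho/4}$ of measure at least $c_0$. Suppose that the hypothesis of \eqref{dg1} fails for $\lambda=2^{-i-1}$. Then $z_i=1$ on a subset of $B_{3\rho/4}$ of measure at least $\tau$, and consequently
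\[
\big|B_{3\rho/4}\cap\{0<z_i<1\}\big|\ge c_1
\]
for some $c_1>0$ depending only on $n,q,C,c_0,\tau$. Indeed, otherwise the compact embedding $W^{1/q,q}\subset L^q$ would produce a non-constant characteristic function with finite seminorm $[\,\cdot\,]_{3\rho/4}$. No such function exists \cite[Proposition 1]{Br}.

The sets $\{0<z_i<1\}=\{1-2^{-i}<v<1-2^{-i-1}\}$ are pairwise disjoint. Let $i_0:=2+\lceil|B_1|/c_1\rceil$ and $\eps:=2^{-i_0-2}$. Then the hypothesis of \eqref{dg1} holds with $\lambda=2^{-i-1}$ for some $2\le i\le i_0$. Hence $v\le1-\eps$ in $B_{1/4}$, and \eqref{step} follows.

To finish, choose $\gamma\in(0,s)$ so small that $4^{-\gamma}\ge1-\eps$ and $(4t)^\gamma\le1+\eps t^s$ for all $t\ge1$. Let $r_i:=4^{-i}\eps^{1/s}R$ and $L_i:=4^{-i\gamma}N$, so that $L_i\ge Kr_i$. We show by induction that $\omega(r_i)\le L_i$. This holds for $i=0$. If it holds up to the index $i$, then for $t\ge1$
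\[
\omega(tr_i)\le L_i\max\{(4t)^\gamma,\eps t^s\}\le L_i(1+\eps t^s).
\]
Here we use the inductive hypothesis when $tr_i\le r_0$, and the bound $\omega(tr_i)\le N\max\{1,tr_i/R\}^s$ when $tr_i>r_0$. By \eqref{step}, $\omega(r_{i+1})\le L_{i+1}$. The lemma follows. \qed

\end{document}
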